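\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\rk}{rk}
\newcommand{\vp}{\mathbf p}
\newcommand{\vq}{\mathbf q}
\newcommand{\bx}{\bar x}

\title{The Area of Internally-Convex Drawings of Outerplanar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bekos, Da Lozzo, Frati, Liotta, and Symvonis [GD 2025] showed that $n$-vertex outerplane graphs can be drawn on the grid with convex internal faces in $O(n^{1.5})$ area, and asked for any super-linear lower bound. We prove an $\Omega(n^{1.5})$ lower bound, so the worst-case area is $\Theta(n^{1.5})$. We then improve the upper bound for graphs without large faces. If the internal faces have size at most $k$, they can be drawn convex in $O(nk\log^c n)$ area and strictly-convex in $O(nk^2\log^c n)$ area, where $c$ is an absolute constant. The second bound is optimal up to the polylogarithmic factor. The case $k=3$ gives planar straight-line grid drawings of all outerplanar graphs in $O(n\log^c n)$ area; the best previous bound was $O(n2^{\sqrt{2\log n}}\sqrt{\log n})$.
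\end{abstract}

\section{Introduction}

Planar graphs with $n$ vertices have planar straight-line drawings on a grid of area $O(n^2)$~\cite{FPP,Schnyder}, and much work has gone into reducing this bound for outerplanar graphs. Di Battista and Frati~\cite{DF} obtained $O(n^{1.48})$ area. Frati, Patrignani, and Roselli~\cite{FPR} improved this to $O(n2^{\sqrt{2\log n}}\sqrt{\log n})$, which to our knowledge is the best bound to date. A logarithmic overhead is known to suffice if edges may bend~\cite{Biedl11} or if the degree is bounded~\cite{Frati}.

These algorithms do not control the shape of the faces. Bekos, Da Lozzo, Frati, Liotta, and Symvonis~\cite{BDFLS} initiated the study of \emph{internally-convex} drawings of outerplanar graphs, in which all the bounded faces are convex. They improved the quadratic bound that follows from the work of Kant~\cite{Kant} to $O(n^{1.5})$. The only known lower bound was the trivial $\Omega(n)$, and their first open problem is to narrow this gap.

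The same authors considered \emph{internally-strictly-convex} drawings of graphs whose internal faces have size at most $k$. They proved an $\Omega(nk^2)$ lower bound, matched it when the weak dual is a path, and asked whether it can be matched in general. The general upper bounds that they list are $O(n^3)$ and, for $k=4$, $O(n^2)$. The case $k=4$ is tied to a question of Biedl~\cite{Biedl22}: do outer-$1$-planar graphs have straight-line drawings in sub-quadratic area?

\medskip\noindent\textbf{Our contributions.}
Our main result is that the worst-case area of internally-convex grid drawings of outerplanar graphs is $\Theta(n^{1.5})$. We construct graphs of maximum degree three for which both sides of the bounding box must have length $\Omega(\sqrt n)$ and one side must have length $\Omega(n)$ (Theorem~\ref{th:lower}). The algorithm of~\cite{BDFLS} stacks faces on consecutive horizontal lines until it finds a place to turn. We show that a single face with three branches forces one branch to be stacked, and that large faces prevent it from turning. The closest earlier result is the $\Omega(n^{1.5})$ lower bound of Biedl, Liotta, Lynch, and Montecchiani~\cite{BLLM} for a different model, namely embedding-preserving visibility representations of outer-$1$-plane graphs.

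Our second result shows that large faces are necessary for such a lower bound. With faces of size at most $k$, we construct internally-convex drawings in $O(nk\log^c n)$ area and internally-strictly-convex drawings in $O(nk^2\log^c n)$ area (Theorem~\ref{th:upper}). The first bound is below $n^{1.5}$ whenever $k=o(\sqrt n/\log^c n)$. The second answers the $O(nk^2)$ question of~\cite{BDFLS} up to a polylogarithmic factor. As consequences, outerplanar graphs and outer-$1$-planar graphs have straight-line drawings in $O(n\log^c n)$ area, which improves on~\cite{FPR} and answers Biedl's question. The constant $c$ is large, and we have not tried to optimize it.

The construction draws subgraphs in thin regions that nevertheless contain a large two-dimensional portion of the grid. This idea is due to Chan~\cite{Chan}, who used it for trees. Lattice geometry was applied to strictly-convex drawings by B\'ar\'any and Rote~\cite{BR}.

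Section~\ref{se:prelim} contains definitions. Section~\ref{se:lower} proves the lower bound and Section~\ref{se:upper} the upper bounds. Section~\ref{se:conclusions} lists the questions that remain.

\section{Preliminaries}\label{se:prelim}

All drawings are straight-line and, except in Corollary~\ref{co:outer1}, planar. A \emph{grid drawing} places the vertices at points of $\mathbb Z^2$. Its \emph{width} and \emph{height} are the numbers of vertical and of horizontal grid lines that meet its bounding box, and its \emph{area} is their product. A polygon is \emph{convex} if its interior angles are at most $180^\circ$, and \emph{strictly-convex} if they are less than $180^\circ$. A drawing is \emph{internally-(strictly-)convex} if each bounded face is a (strictly-)convex polygon.

An \emph{outerplane graph} is a graph with a planar embedding in which all the vertices lie on the outer face. The \emph{size} of a face is its number of vertices. If the graph is biconnected, then this embedding is unique up to reflection, and the edges on the outer face, called \emph{external}, form a Hamiltonian cycle. As observed in~\cite{BDFLS} in related settings, convexity determines the embedding.

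\begin{lemma}\label{le:outer}
Every internally-convex drawing of a biconnected outerplanar graph $G$ realizes the outerplanar embedding of $G$, up to reflection.
\end{lemma}

\begin{proof}
The outer face of the drawing is bounded by a cycle. It suffices to show that this cycle contains no chord $(u,v)$ of the Hamiltonian cycle. Suppose that it does. The graph $G-\{u,v\}$ has two components, and $u$ has neighbors in both. So two edges that are consecutive around $u$ lead to different components. The cycle bounding the face between these two edges passes through $v$ and avoids the edge $(u,v)$. This face is therefore not the outer one, so it is convex and its closure contains the segment $uv$. This contradicts planarity.
\end{proof}

Let $H$ be a biconnected outerplane graph \emph{rooted} at an external edge $(a,b)$. The other external edges form a path from $a$ to $b$, and we write each edge as $e=(u,v)$ with $u$ before $v$ on this path. We denote by $H[e]$ the subgraph induced by the subpath from $u$ to $v$, rooted at $e$. The \emph{size} $\nu(e)$ of $e$, and of $H[e]$, is the number of vertices of $H[e]$ other than $u$ and $v$. If $\nu(e)>0$, the internal face of $H[e]$ incident to $e$ is the \emph{root face} of $e$. Its other edges $e^1,\dots,e^r$, listed from $u$ to $v$, are the \emph{children} of $e$. Note that $\nu(e)=r-1+\sum_i\nu(e^i)$.

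\section{Internally-Convex Drawings}\label{se:lower}

This section is devoted to the following lower bound.

\begin{theorem}\label{th:lower}
For every $n\ge 42$, there is an $n$-vertex biconnected outerplanar graph of maximum degree three with the following property. In each of its internally-convex grid drawings, the width and the height both exceed $\sqrt{n/42}$, and one of them is at least $n/8$. In particular, the area is at least $n^{1.5}/52$.
\end{theorem}

For an integer $h\ge1$, we define an outerplane graph $G_h$. Call a path with $2h$ edges a \emph{long path}. The \emph{central face} $f_0$ is bounded by three edges, called \emph{gates}, alternating with three long paths. To each gate $e_0$ we attach an \emph{arm} of $h$ faces $f_1,\dots,f_h$. The boundary of $f_i$ consists, in this order, of the edge $e_{i-1}$, a new long path, a new edge $e_i$, and another new long path. Each face of an arm adds $4h$ vertices. Hence $G_h$ has $12h^2+6h+3\le 21h^2$ vertices, and its maximum degree is three.

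\begin{lemma}\label{le:gadget}
Every internally-convex grid drawing of $G_h$ has width and height at least $h+1$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider the height. Suppose that a drawing has height at most $h$. By Lemma~\ref{le:outer}, all the faces described above are convex polygons.

The vertical lengths of the edges of a convex face sum to at most $2(h-1)$, and each non-horizontal edge contributes at least one. So \emph{every long path contains a horizontal edge}. A horizontal edge of a convex face belongs to its \emph{top side} or to its \emph{bottom side}, that is, to the intersection of the face with one of its two horizontal supporting lines. Each of these sides is a subpath of the boundary.

Say that an edge $e$ is \emph{blocked} in a face $f$ if $e$ and its two neighboring edges on the boundary of $f$ all belong to the top side of $f$, or all belong to its bottom side.

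We first find a blocked gate. Choose a horizontal edge in each of the three long paths of $f_0$. Two of these edges belong to the same side of $f_0$. The part of that side between them contains a gate $e_0$, which is therefore blocked in $f_0$. After a reflection, we may assume that $e_0$ is on the bottom side of $f_0$. Consider the arm attached to $e_0$.

We claim that, for $i=1,\dots,h$, the edge $e_i$ is blocked on the bottom side of $f_i$ and lies strictly below $e_{i-1}$. By induction, $e_{i-1}$ is blocked on the bottom side of $f_{i-1}$. Thus $e_{i-1}$ belongs to the top side of $f_i$. Neither neighbor of $e_{i-1}$ on the boundary of $f_i$ is horizontal, since it would overlap an edge of the bottom side of $f_{i-1}$. So the top side of $f_i$ consists of $e_{i-1}$ alone, and both long paths of $f_i$ have an edge on the bottom side. The bottom side is a subpath of the boundary that contains these two edges and avoids $e_{i-1}$. Hence it contains $e_i$ and both its neighbors. This proves the claim.

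The edges $e_0,\dots,e_h$ thus lie on $h+1$ distinct horizontal grid lines, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $h=\lfloor\sqrt{n/42}\rfloor$, so that $G_h$ has at most $n/2$ vertices. Use all the remaining vertices to form one more face $f$, attached to the edge $e_h$ of one arm. The maximum degree is still three.

Consider an internally-convex grid drawing of this graph, with width $W$ and height $H$. By Lemma~\ref{le:outer}, the face $f$ is convex and the induced drawing of $G_h$ is internally-convex. Lemma~\ref{le:gadget} gives $W,H\ge h+1>\sqrt{n/42}$. The horizontal and vertical lengths of the edges of $f$ sum to less than $2W+2H$. There are at least $n/2$ such edges and each contributes at least one, so $\max\{W,H\}\ge n/8$.
\end{proof}

Bekos et al.~\cite[Section~3]{BDFLS} prove that each $n$-vertex outerplane graph has an embedding-preserving internally-convex grid drawing of width at most $n$ and height $O(\sqrt n)$. Theorem~\ref{th:lower} shows that neither dimension can be reduced asymptotically, even at the expense of the other.

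\begin{corollary}
The worst-case area of internally-convex grid drawings of $n$-vertex outerplanar graphs is $\Theta(n^{1.5})$, whether or not an outerplanar embedding is prescribed.
\end{corollary}

\section{Outerplanar Graphs of Bounded Face Size}\label{se:upper}

We now turn to upper bounds in terms of the face size.

\begin{theorem}\label{th:upper}
There is an absolute constant $c$ such that every $n$-vertex outerplane graph whose internal faces have size at most $k$, where $k\ge3$, has
\begin{itemize}
\item an embedding-preserving internally-convex grid drawing in $O(nk\log^c n)$ area, and
\item an embedding-preserving internally-strictly-convex grid drawing in $O(nk^2\log^c n)$ area.
\end{itemize}
\end{theorem}

We prove both statements together. Let $\kappa=2$ for the first and $\kappa=3$ for the second. A polygon is \emph{admissible} if it is convex (for $\kappa=2$) or strictly-convex (for $\kappa=3$). A drawing is \emph{admissible} if it is an outerplanar grid drawing with admissible internal faces.

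We may assume that $k\le n$ and that $n$ exceeds a suitable absolute constant. We may also assume that the graph is biconnected: otherwise we add edges in the outer face and triangulate the new internal faces. Throughout, $L=\lceil\log_2 n\rceil$ and $\eta=1/L$. The constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

The proof draws the graph inside a prescribed triangle. Large subgraphs are arranged in parallel strips, with little waste. Small subgraphs receive triangles of their own and are drawn recursively. The recursion loses a constant factor in area at each level, but it has only $O(\log\log n)$ levels.

\subsection{Lattice Width}

Let $K$ be a compact convex set with positive area $|K|$. For a non-zero linear form $\varphi$ with integer coefficients, let $w_\varphi(K)=\max_K\varphi-\min_K\varphi$. The \emph{lattice width} of $K$ is $\lw(K)=\min_\varphi w_\varphi(K)$. It is invariant under translation, monotone under inclusion, and scales linearly under dilation. We use the planar flatness theorem.

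\begin{theorem}[Hurkens~\cite{Hurkens}]\label{th:flat}
If $\lw(K)>1+2/\sqrt3$, and in particular if $\lw(K)\ge3$, then $K$ contains a grid point.
\end{theorem}

\begin{lemma}\label{le:subset}
If $K'\subseteq K$ are convex, then $\lw(K')\ge \lw(K)\cdot|K'|/(2|K|)$.
\end{lemma}

\begin{proof}
Fix $\varphi$, and let $m$ be the length of a longest chord of $K$ on which $\varphi$ is constant. The convex hull of this chord and of two points minimizing and maximizing $\varphi$ shows that $|K|\ge m\,w_\varphi(K)/(2\|\varphi\|)$. On the other hand, $|K'|\le m\,w_\varphi(K')/\|\varphi\|$.
\end{proof}

Thin parallelograms in most directions do much better than Lemma~\ref{le:subset} guarantees. The proof adapts the usual measure argument of Diophantine approximation. Let $\Pi(\vp,\vq)$ denote the parallelogram spanned by the vectors $\vp$ and $\vq$.

\begin{lemma}\label{le:directions}
Let $\Pi(\vp,\vq)$ have area $A$ and lattice width $w$. There is a closed set $S\subseteq[0,1]$ of measure at least $1/2$ such that, for all $s\in S$ and $t\in[n^{-2},1]$,
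\[
\lw\bigl(\Pi(\vp+s\vq,\,t\vq)\bigr)^2\ \ge\ 10^{-4}\min\{w^2,\ tA/L\}.
\]
\end{lemma}

\begin{proof}
The points $(P,Q)=(\varphi(\vp),\varphi(\vq))$, for integer forms $\varphi$, make up a lattice of determinant $A$. Its non-zero points satisfy $|P|+|Q|\ge w$. We must bound $|P+sQ|+t|Q|$ from below, and it suffices to consider primitive points. There are four cases.
\begin{itemize}
\item $|Q|\ge n\sqrt A$. Then $t|Q|\ge\sqrt{tA}$.
\item $|Q|<\sqrt A/4$ and $|P|\ge\sqrt A/2$. Then $|P+sQ|\ge\sqrt A/4$.
\item $|Q|<\sqrt A/4$ and $|P|<\sqrt A/2$. Any two such points have determinant less than $A$ in absolute value, so there is at most one, up to sign. Discard the values $s\in[0,1]$ with $|P+sQ|<w/100$. If there are any, then $|P|\le|Q|+w/100$ and hence $|Q|\ge w/3$. So we discard measure at most $0.06$.
\item $\sqrt A/4\le|Q|<n\sqrt A$. Let $M=1600L$, and discard the values $s\in[0,1]$ with $|P+sQ|<A/(M|Q|)$. For the remaining values, $|P+sQ|+t|Q|\ge2\sqrt{tA/M}$.
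\end{itemize}
It remains to bound the measure discarded in the last case. Cover that case by at most $2L$ ranges $B\le|Q|<2B$ with $B\ge\sqrt A/4$. A point in such a range discards measure at most $2A/(MB^2)$, and discards nothing unless $|P|\le2|Q|<4B$. The square $[-4B,4B]^2$ contains at most $128B^2/A$ primitive points. Indeed, if there are more than two, then the pairs that are consecutive around the origin span with it interior-disjoint triangles of area at least $A/2$. So the last case discards measure at most $2L\cdot256/M=0.32$. All the discarded sets are open in $[0,1]$.
\end{proof}

The next lemma draws one face with edges of prescribed horizontal lengths. For $\kappa=3$ it uses Jarn\'ik's construction of convex polygons from coprime pairs~\cite{Jarnik}.

\begin{lemma}\label{le:chain}
Let $\Delta$ be a triangle with two corners $u,v$ at grid points. Take affine coordinates $(x,d)$ in which $u=(0,0)$, $v=(1,0)$, and the third corner is $(1/2,1)$. Let $r\ge2$, and let $\xi_1,\dots,\xi_r\ge0$ have sum at most $1$. If $\lw(\Delta)\ge10^5L^2r^{\kappa/2}$, then there is an admissible polygon $(u=y_0,y_1,\dots,y_r=v)$ such that $y_1,\dots,y_{r-1}$ are grid points in the interior of $\Delta$ and $x(y_i)-x(y_{i-1})>(1-\eta)\xi_i$ for all $i$.
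\end{lemma}

\begin{proof}
Let $\zeta=3/\lw(\Delta)$ and $\mu=200\zeta/\eta$. Then $\zeta\le\eta/40$ and $8\mu r^{\kappa/2}\le\eta/4$. By Theorem~\ref{th:flat}, every translate of $\zeta\Delta$ contains a grid point. So any point can be \emph{rounded} to a grid point by changing each coordinate by at most $\zeta$.

Round $(\mu,2\zeta)$ and $(\mu,-2\zeta)$ to grid vectors $\vp$ and $\vq$. Their $x$-components lie in $(0,2\mu]$, and their slopes have opposite signs and absolute value at most $\eta/40$. We choose vectors $\mathbf g_2,\dots,\mathbf g_{r-1}$ as follows. If $\kappa=2$, they all equal $\vp$. If $\kappa=3$, they are distinct vectors $i\vp+j\vq$ with coprime $1\le i,j\le\lceil\sqrt{2r}\,\rceil\le2\sqrt r$, sorted by decreasing slope. There are enough of them, since the reciprocals of the squares of the primes sum to less than $1/2$. In both cases the slopes lie in $[-\eta/40,\eta/40]$, and the $x$-components sum to at most $8\mu r^{\kappa/2}\le\eta/4$.

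Obtain $y_1$ by rounding $((1-\eta)\xi_1+\eta/4,\ \eta/8)$. For $i=2,\dots,r-1$, let $y_i-y_{i-1}$ be the least positive integer multiple of $\mathbf g_i$ whose $x$-component exceeds $(1-\eta)\xi_i$. Then
\[
x(y_1)\ge(1-\eta)\xi_1+\eta/5,\qquad 1-x(y_{r-1})\ge(1-\eta)\xi_r+\eta/5,
\]
and $3\eta/40\le d(y_i)\le7\eta/40$ for $0<i<r$. So these points are interior to $\Delta$. The first edge has slope greater than $\eta/40$, and the last has slope less than $-\eta/40$. Hence the slopes along the path are non-increasing, and strictly decreasing if $\kappa=3$.
\end{proof}

\subsection{The Recursive Construction}\label{sse:recursion}

For a real number $N>0$, define
\[
U=L^{800}k^{\kappa-1},\qquad \ell(N)=L^{50}\max\{N/k,\ k/N\}^{1/16}.
\]
Checking $N\ge k$ and $N\le k$ separately, we see that
\begin{equation}\label{eq:U}
UN\ \ge\ \ell(N)^{16}\min\{k,N\}^{\kappa}.
\end{equation}
Let $\rk(N)$ be the number of iterations of the map $N\mapsto N/\ell(N)$ needed to get below $1$. This map is increasing, so $\rk$ is non-decreasing. Each iteration decreases $z=\log_2(N/k)$ by at least $1+|z|/16$, and $|z|\le L$ for $1\le N\le n$. Hence $\rk(n)=O(\log\log n)$.

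\begin{lemma}\label{le:main}
There is an absolute constant $C\ge1$ with the following property. Let $H$ be a biconnected outerplane graph rooted at $(a,b)$, of size $N$ with $1\le N\le n$, whose internal faces have size at most $k$. Let $a$ and $b$ be placed at grid points, and let $T$ be a triangle with side $ab$ such that
\[
|T|\ge C^{\rk(N)}UN\qquad\text{and}\qquad \lw(T)^2\ge UN/L^{50}.
\]
Then $H$ has an admissible drawing with all the other vertices in the interior of $T$.
\end{lemma}

Theorem~\ref{th:upper} follows by taking the triangle with corners $(0,0)$, $(M,0)$, $(0,M)$, where $M=\lceil(2C^{\rk(n)}Un)^{1/2}\rceil$, and reflecting the drawing if necessary. This triangle has lattice width $M$, and $M^2=O(nk^{\kappa-1}\log^c n)$ for an absolute constant $c$.

We prove Lemma~\ref{le:main} by induction on $N$. Put $\ell=\ell(N)$ and $w=\lw(T)$, and note that $L^{50}\le\ell\le n/6$. We draw a part of $H$ directly, inserting some \emph{auxiliary chords} in its faces. What remains are subgraphs $H[e]$ of size between $1$ and $N/\ell$, called \emph{pieces}. For each piece we \emph{reserve} a triangle with side $e$.

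\paragraph{Measuring the available room.}
A convex set $K$ \emph{carries} a number $A$ \emph{with loss} $j$ if
\[
|K|\ge A\qquad\text{and}\qquad\lw(K)^2\ge\min\{w^2,A\}/L^{5j}.
\]
This property passes to translates and to convex supersets of $K$, and to smaller values of $A$. Lemmas~\ref{le:subset} and~\ref{le:directions} give two further rules, each of which increases the loss by one.
\begin{description}
\item[R.1] If $K$ carries $A$ and a convex subset $K'$ has $|K'|\ge\gamma|K|$, where $\gamma\ge L^{-2}$, then $K'$ carries $\gamma A$.
\item[R.2] If $\Pi(\vp,\vq)$ carries $A$, then there is a closed set $S\subseteq[0,1]$ of measure at least $1/2$ such that $\Pi(\vp+s\vq,t\vq)$ carries $tA$ for all $s\in S$ and $t\in[n^{-2},1]$.
\end{description}
Every set below is obtained from one of the rectangles in C.2, which have loss $2$, by at most six applications of these rules. So all losses are at most $10$, and we no longer mention them. We will ensure that
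\begin{equation}\label{eq:goal}
\text{the triangle reserved for a piece of size $m$ carries }\Omega(m|T|/N).
\end{equation}
Since $\rk(m)\le\rk(N)-1$, for a large enough constant $C$ this triangle carries $C^{\rk(m)}Um$. Moreover, $w^2\ge UN/\ell\ge Um$, so its squared lattice width is at least $Um/L^{50}$. Thus \eqref{eq:goal} allows us to draw each piece by induction.

\paragraph{Coordinates.}
Let $\vq=b-a$, and let $\vp$ be the vector from the midpoint of $ab$ to the third corner of $T$. The parallelogram $\Pi(\vp,\vq)$ has area $2|T|$ and lattice width at least $w$, so it carries $|T|$ with loss $0$. Choose $s$ as in R.2, and give the point
\[
a+x\,\vq+d\,(\vp+s\vq)/10^5
\]
the coordinates $(x,d)$. From now on, \emph{left}, \emph{right}, and \emph{vertical} refer to these coordinates rather than to the grid. We call $d$ the \emph{depth}, and \emph{below} means at larger depth. The following properties hold.
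\begin{description}
\item[C.1] The set $[\frac1{480},\frac{479}{480}]\times(0,20]$ lies in the interior of $T$.
\item[C.2] For $n^{-2}\le X\le1$, every rectangle $[x,x+X]\times[0,20]$ carries $\Omega(X|T|)$.
\item[C.3] If a convex subset of $[0,1]\times[0,20]$ has area at least $\ell^{-5}/2$ in the coordinates $(x,d)$, then its lattice width is at least $\ell\min\{k,N\}^{\kappa/2}$.
\end{description}
Property C.1 is a direct computation, and C.2 follows from R.2 and R.1. For C.3, note that $[0,1]\times[0,20]$ contains a constant fraction of $T$. Two applications of Lemma~\ref{le:subset} show that the subset has lattice width $\Omega(w/\ell^5)$, and $w^2\ge\ell^{15}\min\{k,N\}^\kappa$ by~\eqref{eq:U}.

\paragraph{Loads and operations.}
The \emph{load} of an edge $e$ is
\[
\lambda(e)=\nu(e)+N\cdot|e\cap\{a,b\}|.
\]
The second term serves to keep the drawing away from the other two sides of $T$. The root has load $3N$, and the loads of the children of $e$ sum to less than $\lambda(e)$. An edge is \emph{heavy} if its load exceeds $N/\ell$, and \emph{light} otherwise. All the edges incident to $a$ or $b$ are heavy.

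Suppose that $e=(u,v)$ has been drawn with $x(u)<x(v)$. Its \emph{extent}, \emph{depth}, and \emph{density} are
\[
X(e)=x(v)-x(u),\qquad d(e)=\max\{d(u),d(v)\},\qquad \rho(e)=\frac{\lambda(e)}{3N\,X(e)}.
\]
Its \emph{shadow} is the set of points strictly below $e$ with $x(u)<x<x(v)$.

We use a \emph{spine operation} and a \emph{face operation}. Each takes a drawn edge $e$ of positive size, draws a part of $H[e]$ without crossings in the shadow of $e$, and returns some \emph{output} edges. Both have the following properties.
\begin{description}
\item[P.1] The shadows of the outputs and the interiors of the triangles reserved by the operation lie in the shadow of $e$. They are pairwise disjoint and avoid the closed faces drawn by the operation.
\item[P.2] For some $\tau\ge\eta$, every output $e'$ satisfies $d(e')\le d(e)+\tau$ and $(1-\eta)\rho(e')\le\rho(e)+\eta-\tau$.
\end{description}
The outputs of the face operation are the children of $e$. The spine operation is applied to heavy edges only, and it has one more property.
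\begin{description}
\item[P.3] Every output has extent at least $\ell^{-3}$, and its children have load at most $\lambda(e)/2$.
\end{description}
To \emph{process} a heavy edge of positive size, we apply the spine operation to it, and then the face operation to each output of positive size. Among the outputs of these face operations that have positive size, the heavy ones are processed in turn and the light ones become roots of pieces. We begin by processing $(a,b)$, which has depth $0$ and density $1$.

By P.3, every edge is reached from $(a,b)$ through at most $2(1+\log_2(3\ell))\le2L$ operations. By P.2, its density is at most $(1-\eta)^{-2L}\le8$. Again by P.2, each operation increases the sum of depth and density by at most $9\eta$. Therefore every input or output edge $e$ satisfies
\begin{equation}\label{eq:inv}
X(e)\ge\frac{\lambda(e)}{24N}\qquad\text{and}\qquad d(e)+\rho(e)\le19.
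\end{equation}
These bounds depend only on the operations that lead to $e$, so we may use them when we operate on $e$.

\paragraph{The face operation.}
Let $e$ have extent at least $\ell^{-3}$ and children $e^1,\dots,e^r$; note that $r\le2\min\{k,N\}$. The \emph{flat triangle} of $e$ has side $e$, and its third corner is $\ell^{-2}$ below the midpoint of $e$. By C.3, we can apply Lemma~\ref{le:chain} to this triangle with $\xi_i=\lambda(e^i)/\lambda(e)$. This draws the root face of $e$ as an admissible polygon. Properties P.1 and P.2 hold, with $\tau=\eta$.

If a child $e^i$ becomes the root of a piece, we then reserve the triangle with side $e^i$ whose third corner is one unit below the midpoint of $e^i$. Its interior lies in the shadow of $e^i$. It fills $1/40$ of a rectangle as in C.2 with $X=X(e^i)\ge\nu(e^i)/(24N)$. So \eqref{eq:goal} holds by R.1.

\subsection{The Spine Operation}

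Let $e=(u,v)$ be heavy and put $X=X(e)$. By~\eqref{eq:inv}, $X\ge1/(24\ell)$. Let $e_0=e$, and as long as $e_i$ has a child of load greater than $\lambda(e)/2$, call this child $e_{i+1}$. This yields edges $e_i=(u_i,v_i)$ for $i=0,\dots,p$, called \emph{rungs}. If $p=0$, the only output is $e$ itself, and P.1--P.3 hold. Otherwise, we draw the faces between the rungs in four steps.

\paragraph{Step 1: Cells.}
The face between $e_{i-1}$ and $e_i$ is bounded by these two rungs, by a \emph{left} path from $u_{i-1}$ to $u_i$, and by a \emph{right} path from $v_{i-1}$ to $v_i$. At most one of these paths is a single vertex. Whenever one of them has two or more edges, we join its ends by an auxiliary chord. Now there is a triangle or a quadrilateral between any two consecutive rungs. Its edges other than the rungs are its \emph{side edges}.

As long as two consecutive triangles have their side edges on opposite sides, we merge them into a quadrilateral; their common rung will be drawn as a diagonal. (A similar merge is used for outerpaths in~\cite{BDFLS}.) The resulting polygons $Q_1,Q_2,\dots$ are the \emph{cells}. Each cell has an \emph{upper} rung, on the side of $e$, and a \emph{lower} rung. Its \emph{new} vertices are those that are not on its upper rung.

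Consecutive triangular cells have their side edges on the same side, so they share the opposite vertex. The sequence of cells therefore splits into \emph{units}. A unit consists of a possibly empty \emph{fan} of triangles around a common vertex, followed by one quadrilateral. The quadrilateral may be missing in the last unit.

\paragraph{Step 2: Horizontal ranges.}
A vertex of a cell is \emph{pinned} if it belongs to $e$, to $e_p$, or to a heavy side edge. Otherwise it is \emph{loose}. The outputs are $e_p$ and the side edges with two pinned ends. The other side edges are called \emph{loose}. They are light, and those of positive size become roots of pieces.

Let $\Lambda$ be the total load of the outputs. Let $m_j$ be the number of new vertices of $Q_j$ plus the total size of its loose edges. Put
\[
F=\sum_j m_j=\lambda(e)-\Lambda,\qquad \tau=\eta+\frac{F}{3NX},\qquad Z=\tau X|T|.
\]
Since $\tau\le\eta+\rho(e)$, we have $d(e)+\tau\le20$ by~\eqref{eq:inv}.

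Let $u=z_0,\dots,z_g=v$ be the pinned vertices, in their order along the outer face. There are at most $3\ell$ heavy side edges, so $g\le7\ell$. Each output joins two consecutive pinned vertices. Let $\lambda_i$ be the load of $(z_{i-1},z_i)$ if this is an output, and $0$ otherwise. Divide $[x(u),x(v)]$ into consecutive intervals of lengths
\[
\eta X/g+(1-\eta)X\lambda_i/\Lambda\qquad(i=1,\dots,g).
\]
For $0<i<g$, the \emph{range} of $z_i$ is the interval of length $\eta X/(2g)\ge\ell^{-3}$ centered at the $i$-th division point. The ranges of $u$ and $v$ are their given $x$-coordinates. If all the pinned vertices are placed in their ranges, then they appear from left to right, and every output $e'$ has
\begin{equation}\label{eq:extent}
X(e')\ge\ell^{-3}+(1-\eta)X\lambda(e')/\Lambda.
\end{equation}

Since $\lambda(e_p)>\Lambda/2$, the ranges of $u_p$ and $v_p$ are at least $0.4X$ apart. So we can shift and scale $x$ to a coordinate $\bx$ in which $e$ spans an interval $J$ of length $20$ and $[-4,4]$ lies between these two ranges. The \emph{range} of a loose vertex is $-2\le\bx\le-1$ if it is a left vertex, and $1\le\bx\le2$ if it is a right vertex.

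\paragraph{Step 3: Placing the vertices.}
Give $Q_j$ the \emph{share} $\beta_j=m_j/(2F)$, increased by $1/(2g)$ if $Q_j$ has a pinned new vertex. Then $\sum_j\beta_j\le1$, $\beta_j\ge1/(2n)$, and
\begin{equation}\label{eq:share}
\beta_jZ\ \ge\ \frac{m_j|T|}{6N}\ \ge\ \frac U6.
\end{equation}

Let $\vq'$ be the vertical vector of depth $\tau/300$. By C.2 and R.1, $\Pi(v-u,\vq')$ carries $\Omega(Z)$. Choose $s'$ for this parallelogram as in R.2. Let $y$ be the affine function that vanishes at $u$, is constant in the direction $v-u+s'\vq'$, and increases by $1$ along $\vq'$. Then $|y|\le1$ on $e$. We now use the coordinates $(\bx,y)$, in which
\begin{equation}\label{eq:slab}
\text{every \emph{slab} $J\times[y,y+t]$ with $n^{-2}\le t\le16$ carries $\Omega(tZ)$.}
\end{equation}

Each new vertex of $Q_j$ will be placed in a convex \emph{window} that spans its range, has vertical thickness at least $\beta_j/10$ throughout, and lies below $e$ at $y\le211$. Such a window is within depth $\tau$ of $e$. We check that it contains a grid point.
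\begin{itemize}
\item If the vertex is pinned, then in the coordinates $(x,d)$ the window has horizontal length at least $\ell^{-3}$ and thickness at least $\eta/(6000g)\ge\ell^{-2}$. So C.3 and Theorem~\ref{th:flat} apply.
\item If the vertex is loose, we will verify that the window carries $\Omega(\beta_jZ)$. By~\eqref{eq:share} and $w^2\ge U/L^{50}$, its squared lattice width is at least $U/L^{100}\ge9$. So Theorem~\ref{th:flat} applies.
\end{itemize}
Each cell $Q_j$ will also receive a convex \emph{region} $R_j\supseteq Q_j$ that carries $\Omega(\beta_jZ)$.

Let $\alpha_i$ be the total share of the $i$-th unit, and let $\alpha_0=1$. Put $Y_0=0$ and $Y_i=Y_{i-1}+70(\alpha_{i-1}+\alpha_i)$, so that $Y_i\le210$. The \emph{entry line} of a unit is the line through its first rung. We draw the units in order, maintaining that the entry line of unit $i$ satisfies $|y-Y_{i-1}|\le\alpha_{i-1}$ over $J$. This holds for $i=1$. To draw unit $i$, put $t=\alpha_{i-1}+\alpha_i$ and measure $y$ from $Y_{i-1}$. The entry line then has $|y|\le t$ over $J$, and its slope has absolute value at most $t/10$.

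\smallskip\noindent\emph{The fan.}
By symmetry, assume that the common vertex $o$ of the fan is a left vertex. The other vertices of the fan will be between $2$ and $20$ units to the right of $o$. By~\eqref{eq:slab} and R.1, $\Pi((1,t),(0,t))$ carries $\Omega(tZ)$. By R.2, there is a closed set $\Sigma\subseteq[t,2t]$ of measure at least $t/2$ such that $\Pi((1,\sigma),(0,\beta_j))$ carries $\Omega(\beta_jZ)$ for every $\sigma\in\Sigma$ and every cell $Q_j$ of the fan.

Assign slopes $\sigma_j\in\Sigma$ to the cells of the fan greedily. The first slope is $\min\Sigma$, and $\sigma_{j+1}$ is the least element of $\Sigma$ that is at least $\sigma_j+\beta_j/4$. This never fails, since intervals of total length at most $t/4$ cannot cover $\Sigma$.

The window of the new vertex of $Q_j$ consists of the points in its range that are seen from $o$ with slope in $[\sigma_j+\beta_j/8,\ \sigma_j+\beta_j/4]$. Its thickness is at least $\beta_j/4$. The upper rung of $Q_j$ has slope at most $\sigma_j$. Let $R_j$ be the triangle bounded by the rays from $o$ along the two rungs of $Q_j$ and by the vertical line at the right end of $J$. It contains the wedge at $o$ with slopes in $[\sigma_j,\sigma_j+\beta_j/8]$ and horizontal length $5$.

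Both this wedge and, for a loose vertex, the window fill a constant fraction of the parallelogram $o+\Pi((20,20\sigma_j),(0,5\beta_j))$, which carries $\Omega(\beta_jZ)$. By R.1 they carry $\Omega(\beta_jZ)$, and hence so does $R_j$. All the new rungs have slope between $t$ and $3t$, so the lines through the rungs of the fan satisfy $y\le61t$ over $J$.

\smallskip\noindent\emph{The quadrilateral.}
Let $Q_j$ be the quadrilateral of the unit. The window of each of its two new vertices consists of the points in its range with $|y-70t|\le\alpha_i/20$. For a loose vertex, the window carries $\Omega(\beta_jZ)$ by~\eqref{eq:slab} and R.1.

The two new vertices are at least $2$ apart horizontally, so the slope of the lower rung has absolute value at most $\alpha_i/20$. Its line therefore satisfies $|y-70t|\le\alpha_i$ over $J$, as required for the next unit. In particular, it has $y\ge69t$ over $J$. The lines through the two rungs of $Q_j$ do not meet over $J$, so $Q_j$ is strictly-convex.

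Let $R_j$ consist of the points over $J$ that are on or below both the entry line and the line of the upper rung, and on or above the line of the lower rung. Then
\[
J\times[61t,69t]\ \subseteq\ R_j\ \subseteq\ J\times[-t,71t].
\]
So $R_j$ carries $\Omega(\beta_jZ)$ by~\eqref{eq:slab}.

\paragraph{Step 4: Reserving triangles.}
Consider a loose edge of $Q_j$ with positive size, and let $z$ be a loose end of it. Follow the boundary of $R_j$ from $z$, away from $\bx=0$, to the point $z'$ with $|\bx|=3$. This part of the boundary is a segment of horizontal length at least $1$. We reserve the triangle spanned by the loose edge and $z'$. It lies in $R_j$, on the side of the loose edge opposite to $Q_j$.

If $Q_j$ is a triangle and the slopes of its rungs differ by $\delta$, then in the coordinates $(\bx,y)$ the reserved triangle has area at least $\delta$, while $R_j$ has area at most $200\delta$. If $Q_j$ is a quadrilateral, the corresponding bounds are $4t$ and $1440t$. By R.1 the reserved triangle carries $\Omega(\beta_jZ)$, and \eqref{eq:goal} follows from~\eqref{eq:share}.

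\begin{lemma}\label{le:spine}
The spine operation creates no crossings and satisfies P.1--P.3.
\end{lemma}

\begin{proof}
By construction, the regions $R_1,R_2,\dots$ have disjoint interiors, and on each vertical line those that meet it appear in this order from top to bottom. A cell meets the upper and lower boundary of its region only in its rungs. So two cells intersect only in common vertices and rungs, and the interiors of the reserved triangles avoid all the cells. Two triangles reserved in the same region are separated by the line $\bx=0$.

The shadows of the outputs are disjoint, since the pinned vertices appear from left to right. The rung $e_p$ is on the lower boundary of the last region, so its shadow avoids all the regions. Now let $(u_{i-1},u_i)$ be a left side edge of $Q_j$ that is an output; right side edges are symmetric. Its shadow avoids the following objects.
\begin{itemize}
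\item The earlier regions, because the edge lies in $R_j$.
\item The cell $Q_j$, which lies above the line through the edge.
\item The later cells and the triangles reserved in $R_j,R_{j+1},\dots$, because all their corners have $\bx\ge\bx(u_i)$. Here we use that $\bx(u_i)\le-4$.
\end{itemize}
This proves P.1. All the windows are within depth $\tau$ of $e$, and~\eqref{eq:extent} gives
\[
(1-\eta)\rho(e')\le\frac{\Lambda}{3NX}=\rho(e)+\eta-\tau
\]
for every output $e'$. This proves P.2. Finally, P.3 follows from~\eqref{eq:extent}, from the choice of $e_p$, and from the fact that each side edge has load at most $\lambda(e)-\lambda(e_p)<\lambda(e)/2$.
\end{proof}

\subsection{Completing the Drawing}

\begin{proof}[Proof of Lemma~\ref{le:main}]
Perform the operations as described in Section~\ref{sse:recursion}. By~\eqref{eq:goal} and induction, draw each piece in its reserved triangle. By P.1, the result is an outerplanar grid drawing of $H$ together with the auxiliary chords. Delete these chords. It remains to check that the drawing lies in $T$ and that its faces are admissible.

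\emph{Containment.} By C.1 and the convexity of $T$, it suffices to show that each vertex placed by an operation, and the third corner of each reserved triangle, lies in $[\frac1{480},\frac{479}{480}]\times(0,20]$. The bound on the depth was established above. We prove $x\ge1/480$; the other bound is symmetric. The points created for an edge $e=(u,v)$ lie to the right of $u$, so by induction we may assume $u=a$. By~\eqref{eq:inv}, both $e$ and the output incident to $a$ have extent at least $1/24$. This settles the points created by a face operation and the pinned vertices of a spine operation. The other points of a spine operation have $|\bx|\le3$, so they are at least $X(e)/20\ge1/480$ to the right of $a$.

\emph{Convexity.} Faces drawn by a face operation or inside a piece are admissible, so only the faces between consecutive rungs need attention. Consider a cell $Q_j$ and an auxiliary chord $e'$ among its side edges. If $e'$ is loose, its root face is drawn in its reserved triangle, which lies in $R_j$.

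If $e'$ is an output, its root face is drawn in its flat triangle, and we claim that this triangle also lies in $R_j$. The end of $e'$ on the upper rung is at least $\beta_j/4$ above the line of the lower rung, measured in $y$. So the midpoint of $e'$ is at least $\beta_j/8$ above that line. The other end of $e'$ is a pinned new vertex, so $\beta_j\ge1/(2g)$. Measured in depth, the distance of the midpoint from the line is therefore at least $\eta/(4800g)>\ell^{-2}$. This proves the claim.

Deleting the chords merges $Q_j$ with at most two admissible polygons, whose other vertices are interior to $R_j$. Let $P\subseteq R_j$ be the resulting polygon. At each vertex of $Q_j$, one edge of $P$ is a rung. The polygon $P$ lies on one side of the line through that rung, and its other edge at the vertex leaves this line. So the angle there is less than $180^\circ$. The remaining angles are unchanged, and hence $P$ is admissible. If $Q_j$ was formed from two triangles, their common rung is a diagonal of the strictly-convex quadrilateral $Q_j$, and it cuts $P$ into two admissible polygons.
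\end{proof}

This completes the proof of Theorem~\ref{th:upper}. Triangulating the internal faces and taking $k=3$ gives our first consequence.

\begin{corollary}\label{co:straight}
Every $n$-vertex outerplane graph has an embedding-preserving planar straight-line grid drawing in $O(n\log^c n)$ area.
\end{corollary}

An \emph{outer-$1$-plane graph} is a graph embedded with all its vertices on the outer face and at most one crossing per edge.

\begin{corollary}\label{co:outer1}
Every $n$-vertex outer-$1$-plane graph has an embedding-preserving straight-line grid drawing in $O(n\log^c n)$ area.
\end{corollary}

\begin{proof}
We use the reduction of~\cite{BDFLS}. Add edges so that each pair of crossing edges forms the diagonals of an uncrossed $4$-cycle, and remove the crossing edges. The result is an outerplane graph in which these $4$-cycles bound faces~\cite[Section~2]{BDFLS}. Triangulate the other internal faces and apply the second part of Theorem~\ref{th:upper} with $k=4$. The quadrilaterals are strictly-convex, so their diagonals can be restored as segments. Finally, delete the added edges.
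\end{proof}

\section{Conclusions}\label{se:conclusions}

We have shown that internally-convex grid drawings of outerplanar graphs need $\Theta(n^{1.5})$ area in the worst case. For faces of size at most $k$, we have given an $O(nk\log^c n)$ bound for such drawings, and determined the area of internally-strictly-convex drawings up to a polylogarithmic factor. The following questions remain.
\begin{itemize}
\item What is the area of internally-convex drawings as a function of both $n$ and $k$? We do not know whether the factor $k$ in Theorem~\ref{th:upper} is needed. For $k\ge\sqrt n$, shortening the face $f$ in the proof of Theorem~\ref{th:lower} gives a lower bound of $\Omega(k\sqrt n)$.
\item Can the polylogarithmic factor be removed from the strictly-convex bound, as asked in~\cite{BDFLS}? Already for $k=3$, this would give linear-area straight-line drawings of all trees, a problem left open in~\cite{Chan}.
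\item Is there a super-linear lower bound for planar straight-line drawings of outerplanar graphs without the convexity requirement? By Corollary~\ref{co:straight}, such a bound can exceed $n$ by at most a polylogarithmic factor.
\end{itemize}

\end{document}
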